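\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of Shah's distance bounds for $H^{o}$-type metrics on planar curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Shah proved that when the $H^{o}$-metric on planar curves is multiplied by the
length $\ell$, the distance between two curves is the infimum of the area swept
out in deforming one into the other. He also obtained two-sided bounds in terms
of this area for the factor $e^{A\ell}$. We give a short proof of both
statements, with the same constants. It consists in adding to the whole
deformation a single fine saw-tooth whose height is proportional to the
Jacobian of the deformation.
\end{abstract}

\section{Introduction}

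This note is concerned with distances between closed planar curves in metrics
which involve no derivatives of the deformation. For the $H^{o}$-metric itself,
these distances vanish by a theorem of Michor and Mumford [2]. Yezzi and
Mennucci [5] and, independently, Shah [4] therefore multiplied the metric by a
function $\varphi(\ell)$ of the length of the curve. The main theorem of [4]
identifies the resulting distance when $\varphi(\ell)=\ell$ and bounds it on
both sides when $\varphi(\ell)=e^{A\ell}$. See [1, \S 5.1] for a survey.

The lower bounds follow from the Cauchy--Schwarz inequality, and the work lies
in the upper bounds. The only proof of these known to us is the original one.
There a path is subdivided both in time and along the curve, and is replaced by
a succession of rectangular bumps. Each bump is produced in three stages, by
growing, moving and retracting teeth, with estimates that depend on the
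curvature. A comparison with the Fr\'{e}chet distance, extended to curves with
corners, then controls the error of the approximation.

We replace these steps by one formula. A path $c$ which moves along the normals
is changed to
\[
c+z_{k}(\theta)\,\lambda(t)\,|c_{\theta}|\,c_{t},
\]
where $z_{k}$ is a rounded saw-tooth with $k$ teeth of slope $\pm1$. This is a
smooth path with the same ends, and the limit of its length can be read off
from its two first derivatives. No subdivision, local chart, curvature estimate
or auxiliary distance is needed, and the two metrics differ only in the choice
of one number.

Several ingredients come from earlier work. Making a path normal, and
shortening it by a saw-tooth displacement in the direction of motion, are due
to Michor and Mumford [2, \S\S 2.5, 3.10]. Yezzi and Mennucci [5] showed that
even the relaxation of the $H^{o}$-energy vanishes. The lower bound is Shah's,
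as is the use of fine teeth to give the moving part of the curve a chosen
length, for which he acknowledges a comment of Mumford. Fast oscillations with
a slowly varying amplitude are familiar from Nash [3]. What we add is the choice
of an amplitude proportional to the Jacobian of $c$, which allows the whole
path to be treated at once.

Notation is fixed in \S 2. The theorem is proved in \S 3, followed by its
consequences for minimal paths. The proofs use no result from the references.

\section{The Framework}

Let $S^{1}=\mathbb{R}/2\pi\mathbb{Z}$. A \emph{curve} is an element of
\[
B_{i}(S^{1},\mathbb{R}^{2})=Imm(S^{1},\mathbb{R}^{2})/Diff(S^{1}),
\]
that is, a smooth immersion of the circle taken up to reparametrization. A
\emph{path} from a curve $C$ to a curve $E$ is a smooth map
$c:[0,1]\times S^{1}\rightarrow\mathbb{R}^{2}$ such that $c_{\theta}$ never
vanishes, $c(0,\cdot)$ represents $C$ and $c(1,\cdot)$ represents $E$. Write
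$c_{t}^{\bot}$ for the component of $c_{t}$ perpendicular to $c_{\theta}$, and
put
\[
\ell(t)=\int_{S^{1}}|c_{\theta}|\,d\theta,\qquad
\ell_{\max}(c)=\max_{t}\ell(t),\qquad
J=\det(c_{\theta},c_{t}).
\]
Thus $|J|=|c_{t}^{\bot}||c_{\theta}|$. As in [4], the area swept out by $c$ is
counted with multiplicity:
\[
\alpha(c)=\int_{0}^{1}\int_{S^{1}}|J|\,d\theta\,dt.
\]

Let $\varphi$ be a positive, continuous, nondecreasing function on
$(0,\infty)$. The metric
$G_{c}^{\varphi}(h,h)=\varphi(\ell)\int_{S^{1}}|h|^{2}|c_{\theta}|\,d\theta$,
applied to $h=c_{t}^{\bot}$, assigns to a path the length
\begin{equation}
L_{G^{\varphi}}(c)=\int_{0}^{1}\left[
\varphi\left(\int_{S^{1}}|c_{\theta}|\,d\theta\right)
\int_{S^{1}}\frac{J^{2}}{|c_{\theta}|}\,d\theta\right]^{1/2}dt.
\label{length}
\end{equation}
The distance is $dist_{G^{\varphi}}(C,E)=\inf_{c}L_{G^{\varphi}}(c)$. Here and
below, $\inf_{c}$ is taken over all paths from $C$ to $E$, and is $+\infty$ if
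there are none.

Call a path \emph{normalized} if $c_{t}\cdot c_{\theta}=0$ everywhere and
$c_{t}=0$ at $t=0,1$. Any path can be normalized as follows. Let
$\psi(t,\cdot)$ be the flow on $S^{1}$ of the time-dependent vector field
$-(c_{t}\cdot c_{\theta})/|c_{\theta}|^{2}$. By the chain rule, the path
$c(t,\psi(t,\theta))$ has velocity $c_{t}^{\bot}(t,\psi(t,\theta))$, which is
normal to the curve. Now substitute $3t^{2}-2t^{3}$ for $t$. These two changes
of variables preserve $C$, $E$, $\ell_{\max}(c)$, $\alpha(c)$ and
$L_{G^{\varphi}}(c)$.

\section{Bounds on $dist_{G^{\varphi}}$}

\begin{theorem}[Shah]
If $\varphi(\ell)=\ell$, then
\begin{equation}
dist_{G^{\varphi}}(C,E)=\inf_{c}\alpha(c).
\label{linear}
\end{equation}
If $\varphi(\ell)=e^{A\ell}$ with $A>0$, then
\begin{equation}
\inf_{c}\sqrt{Ae}\,\alpha(c)\leq dist_{G^{\varphi}}(C,E)\leq
\inf_{c}\sqrt{Ae}\,e^{A\ell_{\max}(c)/2}\alpha(c).
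\label{exponential}
\end{equation}
\end{theorem}

We need one lemma for each direction. The first is the argument of [4].

\begin{lemma}
Every path satisfies
$L_{G^{\varphi}}(c)\geq\min_{t}\sqrt{\varphi(\ell(t))/\ell(t)}\;\alpha(c)$.
\end{lemma}

\textbf{Proof: }By the Cauchy--Schwarz inequality,
\begin{equation}
\left(\int_{S^{1}}|J|\,d\theta\right)^{2}\leq
\ell\int_{S^{1}}\frac{J^{2}}{|c_{\theta}|}\,d\theta.
\label{cs}
\end{equation}
Insert this in (\ref{length}). Q.E.D.

\medskip

Equality holds in (\ref{cs}) when $|J|$ is proportional to $|c_{\theta}|$. We
should therefore try to stretch the curve in proportion to $|J|$ while leaving
$J$ unchanged. The next lemma does this.

\medskip

\textbf{Saw-tooth Perturbations}

\begin{lemma}
Let $c$ be a normalized path from $C$ to $E$, let $\lambda(t)$ be a smooth
positive function on $[0,1]$, and put
$w=\sqrt{|c_{\theta}|^{2}+\lambda^{2}J^{2}}$. Then
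\begin{equation}
dist_{G^{\varphi}}(C,E)\leq\int_{0}^{1}\left[
\varphi\left(\int_{S^{1}}w\,d\theta\right)
\int_{S^{1}}\frac{J^{2}}{w}\,d\theta\right]^{1/2}dt.
\label{stretch}
\end{equation}
\end{lemma}

\textbf{Proof: }The distance from $\theta$ to $\frac{2\pi}{k}\mathbb{Z}$ is a
saw-tooth on $S^{1}$ with slopes $\pm1$ and $2k$ corners. Convolve it with a
mollifier supported in $[-k^{-2},k^{-2}]$. The result is a smooth function
$z_{k}(\theta)$ such that $|z_{k}|\leq\pi/k$ and $|z_{k}^{\prime}|\leq1$
everywhere, and $|z_{k}^{\prime}|=1$ outside a set of measure at most $4/k$.
Define
\[
c^{k}=c+z_{k}V,\qquad V=\lambda|c_{\theta}|c_{t}.
\]
The field $V$ is smooth, does not depend on $k$, and vanishes at $t=0,1$. Hence
$c^{k}$ has the same ends as $c$, and, uniformly in $(t,\theta)$,
\[
c_{t}^{k}=c_{t}+O(1/k),\qquad
c_{\theta}^{k}=c_{\theta}+z_{k}^{\prime}V+O(1/k).
\]
Now $V$ is parallel to $c_{t}$, perpendicular to $c_{\theta}$, and of length
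$\lambda|J|$. Therefore
\[
\det(c_{\theta}^{k},c_{t}^{k})=J+O(1/k),\qquad
|c_{\theta}^{k}|=\sqrt{|c_{\theta}|^{2}+(z_{k}^{\prime})^{2}\lambda^{2}J^{2}}
+O(1/k).
\]
For large $k$, the second formula confines $|c_{\theta}^{k}|$ between two
positive constants independent of $k$. In particular, $c^{k}$ is a path from
$C$ to $E$. The same formula gives $|c_{\theta}^{k}|=w+O(1/k)$ for $\theta$
outside a set of measure at most $4/k$. So the two integrals over $S^{1}$ in
(\ref{length}), computed for $c^{k}$, tend to $\int w\,d\theta$ and
$\int J^{2}/w\,d\theta$ uniformly in $t$. Thus $L_{G^{\varphi}}(c^{k})$ tends
to the right-hand side of (\ref{stretch}). Q.E.D.

\medskip

\textbf{Proof of the theorem: }The lower bounds follow from Lemma 2, since
$\varphi(\ell)/\ell=1$ in the first case and $e^{A\ell}/\ell\geq Ae$ in the
second.

For the upper bounds, take any path $c$ from $C$ to $E$ and normalize it. Given
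$\mu,\epsilon>0$, apply Lemma 3 with
\[
\lambda=\frac{\mu}{M},\qquad
M(t)=\int_{S^{1}}\sqrt{J^{2}+\epsilon^{2}}\,d\theta.
\]
Since $\lambda|J|\leq w\leq|c_{\theta}|+\lambda|J|$ and
$\int|J|\,d\theta\leq M$, we have
\[
\int_{S^{1}}w\,d\theta\leq\ell_{\max}(c)+\mu,\qquad
\int_{S^{1}}\frac{J^{2}}{w}\,d\theta\leq
\frac{1}{\lambda}\int_{S^{1}}|J|\,d\theta\leq\frac{M^{2}}{\mu}.
\]
Moreover, $\int_{0}^{1}M\,dt\leq\alpha(c)+2\pi\epsilon$. Substituting in
(\ref{stretch}) and letting $\epsilon\rightarrow0$, we obtain
\begin{equation}
dist_{G^{\varphi}}(C,E)\leq
\sqrt{\frac{\varphi(\ell_{\max}(c)+\mu)}{\mu}}\;\alpha(c)
\qquad\text{for every }\mu>0.
\label{upper}
\end{equation}
If $\varphi(\ell)=\ell$, let $\mu\rightarrow\infty$; the square root tends to
$1$. If $\varphi(\ell)=e^{A\ell}$, take $\mu=1/A$; the square root equals
$\sqrt{Ae}\,e^{A\ell_{\max}(c)/2}$. Taking the infimum over $c$ gives
(\ref{linear}) and (\ref{exponential}). Q.E.D.

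\medskip

With $\varphi=1$ and $\mu\rightarrow\infty$, the bound (\ref{upper}) also gives
the vanishing theorem of [2].

We close by recovering the conclusions about minimality drawn in Corollaries 5
and 6 of [4]. A path is \emph{minimal} if its length equals the distance between
its ends, and its \emph{speed} is the integrand of the $t$-integral in
(\ref{length}). From here on curves are oriented, so that only
orientation-preserving reparametrizations are factored out. Everything above
applies without change, because the flow $\psi$ preserves orientation.

\begin{corollary}
Let $\varphi(\ell)=\ell$. A path of constant speed is minimal if and only if
$|c_{t}^{\bot}|\ell$ is constant in $(t,\theta)$.
\end{corollary}

\textbf{Proof: }If $c$ is minimal, then $L_{G^{\varphi}}(c)\leq\alpha(c)$ by
(\ref{linear}). By continuity, (\ref{cs}) is then an equality for every $t$.
Hence $|c_{t}^{\bot}|$ is independent of $\theta$, and $|c_{t}^{\bot}|\ell$ is
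the speed, which is constant.

Conversely, suppose that $|c_{t}^{\bot}|\ell$ is constant. Then (\ref{cs}) is
an equality and $J$ vanishes either everywhere or nowhere, so that
$L_{G^{\varphi}}(c)=\alpha(c)=\left|\iint J\,d\theta\,dt\right|$. Integration
by parts gives
\[
\int_{S^{1}}J\,d\theta=
\frac{d}{dt}\,\frac{1}{2}\int_{S^{1}}\det(c_{\theta},c)\,d\theta,
\]
so $\iint J\,d\theta\,dt$ depends only on the two oriented end curves. Any path
$\tilde{c}$ with the same ends therefore has
$L_{G^{\varphi}}(\tilde{c})\geq\alpha(\tilde{c})\geq
\left|\iint J\,d\theta\,dt\right|=L_{G^{\varphi}}(c)$. Q.E.D.

\begin{corollary}
Let $\varphi(\ell)=e^{A\ell}$. Let $c$ be a path from $C$ to $E$ such that
$\alpha(c)>0$, $\ell_{\max}(c)<1/A$, and $a=|c_{t}^{\bot}|$ depends only on
$t$. Then
\[
dist_{G^{\varphi}}(C,E)\leq\sqrt{Ae}\,\alpha(c)<L_{G^{\varphi}}(c).
\]
In particular, $c$ is not minimal.
\end{corollary}

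\textbf{Proof: }The strict inequality follows from Lemma 2, because
$e^{A\ell}/\ell>Ae$ for $\ell<1/A$. For the other inequality, normalize $c$,
which preserves the hypotheses. The right-hand side of (\ref{stretch}) is then
\[
\int_{0}^{1}\sqrt{\frac{e^{AW}}{W}}\;a\ell\,dt,\qquad
W=\ell\sqrt{1+\lambda^{2}a^{2}}.
\]
Choose $\lambda^{2}=((A\ell)^{-2}-1)/(a^{2}+\epsilon)$, which is smooth and
positive. Then $\ell\leq W\leq1/A$, and $W\rightarrow1/A$ as
$\epsilon\rightarrow0$ wherever $a\neq0$. By bounded convergence, the integral
tends to $\sqrt{Ae}\int_{0}^{1}a\ell\,dt=\sqrt{Ae}\,\alpha(c)$. Q.E.D.

\section{References}

\begin{enumerate}
\item M. Bauer, M. Bruveris and P. Michor, ``Overview of the geometries of
shape spaces and diffeomorphism groups'', J. Math. Imaging Vision, 50,
pp.~60--97, 2014; arXiv:1305.1150.

\item P. Michor and D. Mumford, ``Riemannian geometries on spaces of plane
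curves'', J. Eur. Math. Soc., 8, pp.~1--48, 2006; arXiv:math/0312384.

\item J. Nash, ``$C^{1}$ isometric imbeddings'', Ann. of Math., 60,
pp.~383--396, 1954.

\item J. Shah, ``$H^{o}$-type Riemannian metrics on the space of planar
curves'', arXiv:math/0510192, 2005.

\item A. Yezzi and A. Mennucci, ``Metrics in the space of curves'',
arXiv:math/0412454, 2004.
\end{enumerate}

\end{document}
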